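\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=26mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{subproof}{\par\noindent{\it Proof}.\ }{\hfill$\lozenge$\par\medskip}

\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\val}{val}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eb}{\bar e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\title{\bf The optimal $\chi$-bounding exponent of oriented stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

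\begin{abstract}
Aboulker et al.\ proved that oriented graphs with no transitive triangle and no induced copy of a fixed oriented star have bounded chromatic number. Chudnovsky, Scott and Seymour extended this to every bound $\omega$ on the clique number, with a function that grows at least exponentially in $\omega$. We determine the optimal function up to a polylogarithmic factor. If the star has $s\ge2$ leaves, then, whatever its orientation, the chromatic number is $O(\omega^{s-1}\log^c\omega)$, where $c$ is an absolute constant. The exponent $s-1$ is best possible for every oriented star.
\end{abstract}

\section{Introduction}

How many colours can a graph need if it has no large clique and no induced copy of a given tree? A class of graphs is \emph{$\chi$-bounded} if the chromatic number of its members is at most a function of their clique number. Gy\'arf\'as~\cite{Gya75} and Sumner~\cite{Sum81} conjectured that excluding any induced tree gives such a class. The simplest case is the star $K_{1,s}$. There, Ramsey's theorem bounds the maximum degree, and so $O(\omega^{s-1})$ colours suffice when the clique number is at most $\omega$.

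Excluding only one orientation of the star from an oriented graph is a much weaker requirement. The degrees are no longer bounded, and for most orientations every comparability graph is allowed. We show that the number of colours nevertheless increases by at most a polylogarithmic factor.

\subsection{Oriented stars}

Let $S_{k,\ell}$ be the oriented star whose centre has $k$ in-neighbours and $\ell$ out-neighbours, and let $\Forb(S_{k,\ell})$ be the class of oriented graphs with no induced copy of it. The chromatic number and the clique number of an oriented graph are those of its underlying graph. Put
\[
f_{k,\ell}(\omega)=\sup\{\chi(D): D\in\Forb(S_{k,\ell}),\ \omega(D)\le\omega\}.
\]

Kierstead and R\"odl~\cite{KiRo96} proved that the members of $\Forb(S_{k,\ell})$ with no directed triangle form a $\chi$-bounded class. Aboulker, Bang-Jensen, Bousquet, Charbit, Havet, Maffray and Zamora~\cite{ABB} proved that the members with no transitive triangle have bounded chromatic number, and conjectured that $f_{k,\ell}(\omega)$ is always finite. Chudnovsky, Scott and Seymour~\cite{CSS} proved this conjecture. Their argument loses a factor at each step of an induction on $\omega$, so its bound is at least exponential. Our main result is the following.

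\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for all fixed $k,\ell\ge0$ with $s=k+\ell\ge2$,
\[
f_{k,\ell}(\omega)=O\bigl(\omega^{s-1}\log^c\omega\bigr).
\]
If $k,\ell\ge2$, then $f_{k,\ell}(\omega)=O(\omega^{s-1}\log^3\omega)$.
\end{theorem}

Brada\v c's bound on off-diagonal Ramsey numbers~\cite{Bra} shows that this is tight up to the power of the logarithm (Proposition~\ref{prop:lower}). In particular we obtain the exact exponent.

\begin{corollary}
For all fixed $k,\ell\ge0$ with $k+\ell\ge2$, we have $f_{k,\ell}(\omega)=\omega^{k+\ell-1+o(1)}$.
\end{corollary}

\subsection{The method}

Our model is the case $k=\ell=1$. By a theorem of Ghouila-Houri~\cite{GH62}, a member of $\Forb(S_{1,1})$ can be reoriented transitively. One then colours each vertex by the size of a largest clique below it, as in Mirsky's theorem~\cite{Mir}.

For a general star, large subsets of $N^-(v)$ and $N^+(v)$ are only almost complete to each other. This observation is also the starting point of~\cite{ABB} and~\cite{CSS}. In Section~\ref{sec:local} we replace the clique number by a set function $\tau$ that is almost superadditive on such pairs. A count of stable sets shows that $\tau$ is at most about $\omega^{s-1}$. In Section~\ref{sec:reorient} we prove an approximate form of Ghouila-Houri's theorem, with errors measured by $\tau$. It develops an idea of~\cite{CSS}: a set with large in- and out-degrees gives a sharp division between the vertices attached to it and the others. In Section~\ref{sec:proof} we use the new orientation to halve $\tau$ repeatedly, with almost no loss. We also use dependent random choice (see~\cite{FoSu}), an inequality in the style of Moon and Moser~\cite{MoMo}, and region growing as in Leighton and Rao~\cite{LeRa}.

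\section{Definitions, notations and useful facts}

We write $u\to v$, and say that $u$ \emph{dominates} $v$, if $uv$ is an arc. A vertex $c$ \emph{separates} $a$ and $b$ if $a\to c\to b$ or $b\to c\to a$. A set of edges is \emph{$d$-sparse} if each edge can be assigned to one of its ends so that no vertex receives more than $d$ edges. A graph with a $d$-sparse edge set is also called $d$-sparse, and has chromatic number at most $2d+1$.

A \emph{weight function} is a non-negative function $x$ on the vertices. We write $x(A)=\sum_{a\in A}x(a)$, and $\|x\|$ for the total weight. We put $\eb(x,y)=\sum x(a)y(b)$, summed over the ordered pairs $(a,b)$ that are equal or non-adjacent. For sets, $\eb(A,B)$ is defined through their indicator functions. A \emph{measure} is a weight function of total weight $1$. Since at most half of the ordered pairs in a set are arcs, we have the following.

\begin{proposition}\label{prop:half}
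Let $\mu$ be a measure on an oriented graph. If every vertex of $S$ dominates all of $S$ except a set of measure at most $\delta$, then $\mu(S)\le2\delta$. The same holds with all arcs reversed.
\end{proposition}

Let $\mathbf r(a,b)$ be the least $n$ such that every $n$-vertex graph has a stable set of size $a$ or a clique of size $b$. The Erd\H os--Szekeres bound~\cite{ErSz} gives, for $a\ge1$,
\begin{equation}\label{eq:ramsey}
\mathbf r(a,\omega+1)\le(\omega+1)^{a-1}.
\end{equation}
The next theorem is used only for the lower bound.

\begin{theorem}[Brada\v c~\cite{Bra}]\label{thm:bradac}
For fixed $s\ge3$, we have $\mathbf r(s,n)=\Omega(n^{s-1}/\log^{2s-4}n)$.
\end{theorem}

A \emph{stable $j$-tuple} is a sequence of $j$ distinct, pairwise non-adjacent vertices. Let $a_j(A)$ be the number of stable $j$-tuples in $A$, with $a_0(A)=1$.

\begin{lemma}\label{lem:mm}
If a set $A$ of $n$ vertices has clique number at most $\omega$, where $\omega\ge2$, then $a_{j+1}(A)\ge(n/\omega^j-2)\,a_j(A)$ for all $j\ge0$.
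\end{lemma}
\begin{proof}
By Tur\'an's theorem, any $m$ vertices of $A$ contain at least $m^2/\omega-m$ stable $2$-tuples. Apply this to the vertices that extend a given stable $j$-tuple, and sum over these tuples. By convexity, $a_{j+2}\ge a_{j+1}^2/(\omega a_j)-a_{j+1}$ whenever $a_j>0$. The lemma follows by induction, since $(n/\omega^j-2)/\omega-1\ge n/\omega^{j+1}-2$.
\end{proof}

\section{Forbidding an oriented star}\label{sec:local}

\subsection{The lower bound and the case $\ell=0$}

\begin{proposition}\label{prop:lower}
If $s=k+\ell\ge2$, then $f_{k,\ell}(\omega)=\Omega(\omega^{s-1}/\log^{2s-4}\omega)$.
\end{proposition}
\begin{proof}
For $s=2$, take a tournament. Otherwise take a graph on $n=\mathbf r(s,\omega+1)-1$ vertices with no stable set of size $s$ and no clique of size $\omega+1$. Its chromatic number is at least $n/(s-1)$, and all its orientations are in $\Forb(S_{k,\ell})$. Now apply Theorem~\ref{thm:bradac}.
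\end{proof}

To prove Theorem~\ref{thm:main} we may assume that $k\ge\ell$, by reversing all arcs. The case $\ell=0$ is well known: by~\eqref{eq:ramsey} all in-degrees are less than $(\omega+1)^{k-1}$, so $f_{k,0}(\omega)=O(\omega^{k-1})$.

From now on, $k\ge\ell\ge1$ are fixed, $s=k+\ell$, and $\omega$ is sufficiently large. We fix $D\in\Forb(S_{k,\ell})$ with clique number at most $\omega$, and denote its underlying graph by $G$.

\subsection{Preliminaries}

\paragraph{The constants.}
Let $C$ be a large absolute integer constant, and put
\[
\lambda=\lceil\log\omega\rceil,\quad \eta=\lambda^{-7},\quad \alpha=\eta^{34},\quad \beta=\alpha^8,\quad \Lambda=\lambda^C,\quad \eps=\Lambda^{-3}.
\]
The constants in $O(\cdot)$ may depend on $k$ and $\ell$. We write $\Ot(z)$ for a quantity that is at most $\lambda^{b}z$, where $b$ is an absolute constant \emph{independent of $C$}. Only finitely many such exponents occur, and $C$ is chosen last. Thus an error $\Ot(1/\Lambda)$ is negligible compared with every power of $\eta$ used below.

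\begin{lemma}\label{lem:centre}
There is an integer $N=\omega^{k-1+o(1)}$, equal to $(\omega+1)^{k-1}$ if $\ell=1$, such that
\[
\eb(A,B)\le\eps|A||B|+N(|A|+|B|)
\]
for every vertex $c$ and all $A\subseteq N^-(c)$ and $B\subseteq N^+(c)$. The same holds with $(\eps,N)$ replaced by $(\omega^{-3s},N^*)$, for some integer $N^*=\omega^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\rho=(\omega+1)^{k-1}$. By~\eqref{eq:ramsey}, a stable $\ell$-set in $B$ has fewer than $\rho$ common non-neighbours in $A$. This settles the case $\ell=1$.

Otherwise let $(\delta,h)$ be $(\eps,\lceil\sqrt\lambda\rceil)$ or $(\omega^{-3s},2k)$, and put $z=2\delta^{-h}$ and $n=\rho z$. Then $n$ has the size required of $N$ or $N^*$ respectively, and $z^h\ge n^\ell$. The desired inequality is trivial if $A$ or $B$ has fewer than $n$ vertices. So, by averaging, it suffices to prove that $\eb(A,B)\le\delta n^2$ when $|A|=|B|=n$.

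Suppose not. Choose $h$ vertices of $A$ uniformly and independently, and let $B'$ be their set of common non-neighbours in $B$. The expected size of $B'$ is at least $\delta^hn=2\rho$. The expected number of stable $\ell$-sets in $B'$ is at most $n^\ell z^{-h}\le1$. Deleting one vertex from each leaves, for some choice, at least $\rho$ vertices with no stable $\ell$-set. This contradicts~\eqref{eq:ramsey}.
\end{proof}

We put $W=\Lambda^2N$, and we may assume that $N^*\ge2W$. The word \emph{few} means $\Ot(N)$.

\paragraph{Definitions.}
For a positive integer $r$, two sets $A,B$ are \emph{$r$-joined} if there are a set $E$ of at most $rN$ vertices and a weight function $z$ with $\|z\|\le r$ such that, for all $a\in A\setminus E$ and $b\in B\setminus E$, the vertices separating $a$ and $b$ in $D$ have $z$-weight at least $1$. The sets are \emph{joined} if they are $\Ot(1)$-joined. For example, $N^-(c)$ and $N^+(c)$ are $1$-joined. Being joined to $B$ is preserved by taking subsets, by adding few vertices, and by taking a union of $\Ot(1)$ sets.

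Let $x$ and $y$ be weight functions on two $r$-joined sets, both bounded pointwise by $1/n$. Then
\begin{equation}\label{eq:joined}
\eb(x,y)\le2r\Bigl(\eps\|x\|\|y\|+\frac Nn(\|x\|+\|y\|)\Bigr),
\end{equation}
and the same holds with $(\omega^{-3s},N^*)$ in place of $(\eps,N)$. Indeed, for the sets $N^-(c)$ and $N^+(c)$ the bound holds without the factor $2r$: apply Lemma~\ref{lem:centre} to random subsets with independent inclusion probabilities $nx$ and $ny$. In general, sum over $c$ with weights $z(c)$, and add the pairs that meet $E$.

A \emph{quasi-clique} is a set $U$ with \emph{loads} $L:U\to\{0,1,\dots,\Lambda^2\}$ such that
\[
\eb(A,A)\le L(A)(\eps|A|+N)+W|A|\qquad\text{for all }A\subseteq U.
\]
Any set of at most $W$ vertices is a quasi-clique with zero loads. Every subset $A$ of a quasi-clique satisfies
\begin{equation}\label{eq:quasi}
\eb(A,A)\le|A|^2/\Lambda+2W|A|.
\end{equation}

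\paragraph{The tools.}
The exponent $s-1$ comes from the next two lemmas.

\begin{lemma}\label{lem:cut}
Let $c$ be a vertex, and let $A=A^-\cup A^+$, where $A^-\subseteq N^-(c)$ and $A^+\subseteq N^+(c)$. The number of stable $(\ell+1)$-tuples in $A$ that meet both $A^-$ and $A^+$ is $O(\omega^{k-1})\,a_\ell(A)$.
\end{lemma}
\begin{proof}
Let $p(i,j)$ count the stable tuples consisting of $i$ vertices of $A^+$ followed by $j$ vertices of $A^-$. It suffices to bound $p(i,j)$ for $i,j\ge1$ with $i+j=\ell+1$. Note that $j\le k$.

The common non-neighbours in $A^-$ of a stable $\ell$-tuple of $A^+$ contain no stable $k$-set. Choosing $j$ further vertices one at a time and using~\eqref{eq:ramsey}, we obtain
\[
p(\ell,j)\le a_\ell(A)\prod_{h=0}^{j-1}(\omega+1)^{k-1-h}.
\]
For each of the at most $a_\ell(A)$ tuples $T$ counted by $p(i-1,j)$, let $n_T$ be the number of vertices of $A^+$ that extend it. Then $p(i,j)=\sum_Tn_T$. The terms with $n_T<4\omega^{k-1}$ contribute at most $4\omega^{k-1}a_\ell(A)$.

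If $n_T\ge4\omega^{k-1}$, then by Lemma~\ref{lem:mm} these $n_T$ vertices contain at least $n_T\prod_{h=1}^{j-1}\omega^{k-1-h}$ stable $j$-tuples. Each forms with $T$ a different tuple counted by $p(\ell,j)$. Comparing the two products shows that these terms also contribute $O(\omega^{k-1})a_\ell(A)$.
\end{proof}

\begin{lemma}\label{lem:size}
A quasi-clique has $O(\lambda\omega^{s-1})$ vertices if $\ell\ge2$, and $O(\Lambda^3\omega^{s-1})$ vertices if $\ell=1$.
\end{lemma}
\begin{proof}
Subsets of quasi-cliques are quasi-cliques, so it suffices to consider a quasi-clique $U$ with $|U|\le\omega^s$. Let $A\subseteq U$ with $|A|\ge\Lambda W$. By~\eqref{eq:quasi}, at most a tenth of the vertices of $A$ have more than $30|A|/\Lambda$ non-neighbours in $A$, counting themselves. By Proposition~\ref{prop:half}, at most two fifths have in-degree or out-degree more than $0.9|A|$ in $A$. Choose $c\in A$ of neither kind, and call $A\cap N^-(c)$ and $A\cap N^+(c)$ the children of $A$.

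Starting from $U$, this gives a binary tree of depth $O(\lambda)$ whose leaves have size less than $\Lambda W$. At most $30|U|/\Lambda$ vertices are lost at each depth, so the union $U'$ of the leaves has size $n\ge|U|/2$. We may assume that $n\ge3\omega^{s-1}$. Write $a_j=a_j(U')$. By Lemma~\ref{lem:mm}, $a_\ell\ge\omega^ka_{\ell-1}>0$.

A stable $(\ell+1)$-tuple of $U'$ either lies in a leaf, or lies in a node and meets both its children. Nodes of the same depth are disjoint, so by Lemma~\ref{lem:cut} there are $O(\lambda\omega^{k-1})a_\ell$ tuples of the second kind. If $\ell\ge2$, there are at most $(\Lambda W)^2a_{\ell-1}\le\omega^{k-1}a_\ell$ of the first kind. If $\ell=1$, there are at most $\Lambda Wa_\ell$. On the other hand, $a_{\ell+1}\ge(n/\omega^\ell-2)a_\ell$. Both bounds follow.
\end{proof}

\subsection{A substitute for the clique number}

Quasi-cliques do not detect chains that branch like a tree and contain no large dense part. We therefore supplement them with true cliques, whose vertices have larger weight but must be spread over many choices.

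A \emph{setting} $(Y,F,d,t)$ consists of a set $Y\subseteq V(D)$, a \emph{blacklist} $F(a)$ of at most $d$ vertices for each $a\in Y$, and a real number $t$. We require that $d$ is an integer and that
\[
N^*\le d\le\exp(O(\lambda^2)),\qquad \lambda^6W\le t\le\omega^s.
\]
We put $M=\omega^{2s}d$. A vertex $a$ \emph{objects} to a vertex $b\ne a$ if they are non-adjacent in $G$ or $b\in F(a)$.

A \emph{cluster} $\cA$ in $Y$ consists of a quasi-clique, whose vertices are \emph{light}, and a disjoint set of \emph{heavy} vertices. A light vertex $a$ has \emph{value} $y(a)=e^{-L(a)/\Lambda}$. An objection by a vertex $a$ of the cluster to a heavy vertex has \emph{cost}
\[
W\quad\text{if $a$ is heavy},\qquad \frac{W\,y(a)}{\eta t}\quad\text{if $a$ is light}.
\]
Objections to light vertices cost nothing. The value $y(b)$ of a heavy vertex $b$ is $W$ minus the total cost of the objections to it. The value $\val(\cA)$ is the sum of the values of the vertices. The setting is \emph{valid} if every cluster in $Y$ has value at most $t$.

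The value of a vertex does not decrease if we delete other vertices, shorten the blacklists, or increase $t$. So, by deleting vertices of non-positive value one at a time, we can make a cluster \emph{reduced}, meaning that all values are positive, without decreasing its value. In a reduced cluster no heavy vertex objects to another. Hence there are at most $\omega$ heavy vertices, and in a valid setting there are at most $t/W$.

Fix a valid setting. For $X\subseteq Y$, let $\tau(X)$ be the maximum expected value of a random cluster in $X$ in which each vertex is heavy with probability at most $1/M$. Clearly
\begin{equation}\label{eq:tau}
\min(|X|,W)\le\tau(X)\le\min(2|X|,t).
\end{equation}
A \emph{witness} is a weight function $x$ on $Y$, with support of size $\exp(O(\lambda^2))$, such that $x(X)\le\tau(X)$ for all $X\subseteq Y$.

\begin{lemma}\label{lem:witness}
For every $X\subseteq Y$, some random reduced cluster attains $\tau(X)$ and has the property that the expected values of the vertices form a witness. Consequently $\tau$ is monotone and subadditive.
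\end{lemma}
\begin{proof}
The number $\tau(X)$ is the optimum of a linear program whose variables are the probabilities of the reduced clusters in $X$. At most $\omega M$ of the constraints on vertices can be tight. So a basic optimal solution uses at most $\omega M+1$ clusters, each of size at most $\omega^s$ by Lemma~\ref{lem:size}. Let $x(v)$ be the expected value of $v$, counted as $0$ when $v$ is absent. Restricting the random cluster to $X'$ shows that $x(X')\le\tau(X')$. Finally, if $X=X_1\cup X_2$, then $\tau(X)=x(X)\le\tau(X_1)+\tau(X_2)$.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $X,X'\subseteq Y$ be disjoint and joined.
\begin{itemize}
\item[(i)] Clusters $\cA$ in $X$ and $\cA'$ in $X'$ can be merged into a cluster in $X\cup X'$, with the same heavy vertices, whose value is at least $\val(\cA)+\val(\cA')-\Ot(t/\Lambda)$ minus the cost of the objections between $\cA$ and $\cA'$.
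\item[(ii)] Let $x\le1$ and $h\le1/M$ be weight functions on $X$, and let $h'\le1/M$ be one on $X'$. If $\|x\|$, $W\|h\|$ and $W\|h'\|$ are at most $t$, then
\[
\sum_{a\text{ objects to }b}\Bigl(Wh(a)+\frac{Wx(a)}{\eta t}\Bigr)h'(b)=\Ot(t/\Lambda).
\]
\item[(iii)] $\tau(X\cup X')\ge\tau(X)+\tau(X')-\Ot(t/\Lambda)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let the sets be $r$-joined, where $r=\Ot(1)$. Raise all loads by $4r$. By~\eqref{eq:joined} with $n=1$, the union of the two quasi-cliques then satisfies the defining inequality. The light values are multiplied by $e^{-4r/\Lambda}$, which loses $\Ot(t/\Lambda)$. Discarding the vertices whose load now exceeds $\Lambda^2$ loses at most $2\omega^se^{-\Lambda}\le1$ more.

(ii) By the second form of~\eqref{eq:joined} with $n=M$, the sum of $h(a)h'(b)$ over non-adjacent pairs is $\Ot(\omega^{-s})$. Over pairs with $b\in F(a)$ it is at most $\|h\|d/M\le\omega^{-s}$. By the first form with $n=1$, we have $\eb(x,Wh')=\Ot(\eps t^2+Nt)$. The sum of $Wx(a)h'(b)$ over pairs with $b\in F(a)$ is at most $tWd/M$. The four estimates give the result.

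(iii) Merge independent optimal random reduced clusters in $X$ and $X'$, and apply (ii) in both directions to bound the expected cost.
\end{proof}

\section{Reducing to a nearly transitive orientation}\label{sec:reorient}

We keep a valid setting fixed throughout this section. A set of edges is \emph{$\gamma$-thin} if each edge can be assigned to one of its ends so that, for every vertex, the other ends of its assigned edges form a set $X$ with $\tau(X)\le\gamma t$.

\begin{theorem}\label{thm:orient}
There are an $\eta$-thin set of edges $E_0$ and an orientation $H$ of $G[Y]-E_0$ with the following properties.
\begin{itemize}
\item[(i)] For every $v$, the sets $N_H^-(v)$ and $N_H^+(v)$ are joined.
\item[(ii)] If each vertex $v$ is given a witness $x_v$ on $N_H^-(v)$, then the arcs $vw$ of $H$ with $x_v(Y\setminus N_H^-(w))>\eta t$ form an $\eta$-thin set. The same holds for the reverse of $H$.
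\end{itemize}
\end{theorem}

A measure $\mu$ is \emph{$\gamma$-large} if $\gamma t\mu$ is a witness. By~\eqref{eq:tau}, it is then bounded pointwise by $2/(\gamma W)$. By Lemma~\ref{lem:witness}, every set $X$ with $\tau(X)\ge\gamma t$ carries a $\gamma$-large measure. Conditioning a $\gamma$-large measure on a set of measure at least $\gamma'$ gives a $\gamma\gamma'$-large one. A measure is \emph{cyclic} if it is $\alpha$-large and three independent samples $a,b,c$ satisfy $a\to b\to c\to a$ in $D$ with probability at least $\alpha$.

\subsection{Splitting along a cyclic measure}

\begin{lemma}\label{lem:split}
Suppose that $X\subseteq Y$ carries a cyclic measure $\mu$. Then there are an $\alpha^7$-large measure $\nu$ on $X$ and a partition $(P,Q,B,Z)$ of $Y$ such that:
\begin{itemize}
\item[(a)] $P$ and $Q$ are joined;
\item[(b)] $\tau(P\cap X)\ge\beta t$, $\tau(Q\cap X)\ge\beta t$ and $\tau(B)\le\beta^3t$;
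\item[(c)] each vertex of $P\cup B$ has few in-neighbours in $Z$, and each vertex of $Q\cup B$ has few out-neighbours in $Z$;
\item[(d)] each $v\in Y$ with $\nu(N^-(v))\le\beta$ is in $P\cup Z$, and each $v\in Y$ with $\nu(N^+(v))\le\beta$ is in $Q\cup Z$.
\end{itemize}
\end{lemma}
\begin{proof}
For a set $E$ of arcs and independent samples $a,b,c$ from $\mu$, let $e(E)=\Pr(ab\in E)$ and $T(E)=\Pr(ab,bc,ca\in E)$. The Cauchy--Schwarz inequality gives $T(E)\le e(E)^{3/2}$. Choose $E$ with $e(E)>0$ maximising $T(E)/e(E)^{5/4}$. The maximum is at least $\alpha$, so $e(E)\ge\alpha^4$ and $T(E)\ge\alpha^6$.

Let $\Delta$ be the random triple $(a,b,c)$ conditioned on $ab,bc,ca\in E$. Its three vertices have the same distribution $\nu$. Since $\nu\le\alpha^{-6}\mu$, the measure $\nu$ is $\alpha^7$-large.

Given a partition $(V^-,V^+,V^0)$ of $Y$, call an arc \emph{wrong} if it goes from $V^+$ to $V^0$ or from $V^0$ to $V^-$.

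\begin{claim}\label{cl:dich}
If $\Delta$ has a wrong arc with probability at most $\beta$, then either $\nu(V^0)\ge1-8\beta$ or
\begin{equation}\label{eq:dich}
\nu(V^0)\le\min(\nu(V^-),\nu(V^+))+8\beta.
\end{equation}
\end{claim}
\begin{subproof}
Let $E'$ consist of the arcs of $E$ inside $V^0$, and put $p=e(E')/e(E)$. By the choice of $E$, the triangle $\Delta$ lies in $E'$ with probability at most $p^{5/4}$, and in $E\setminus E'$ with probability at most $(1-p)^{5/4}$. In the remaining case it has exactly two vertices in $V^0$, and hence a wrong arc. Therefore
\[
1-\beta\le p^{5/4}+(1-p)^{5/4}\le1-\tfrac17\min(p,1-p).
\]
If $1-p\le7\beta$, then $\Delta$ lies in $V^0$ with probability at least $1-8\beta$. Otherwise $p\le7\beta$. Then, with probability at least $1-8\beta$, the triangle has no wrong arc and at most one vertex in $V^0$. In such a triangle, a vertex of $V^0$ is preceded by one of $V^-$ and followed by one of $V^+$. This gives~\eqref{eq:dich}.
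\end{subproof}

Put $g=10\beta^{-3}$, $m=g\lambda^3$ and $\sigma=\beta/(4m)$. A non-empty set $S\subseteq Y$ defines a partition of $Y$ into its common in-neighbours $V^-(S)$, its common out-neighbours $V^+(S)$, and the rest $V^0(S)$. A vertex $v$ is \emph{null} if $\nu(V^0(\{v\}))\ge1-8\beta$. It is \emph{atypical} if $\Delta$ has an arc that is wrong for $\{v\}$ with probability more than $\sigma$. Let $Z$ be the set of null or atypical vertices of $Y$.

\begin{claim}\label{cl:Z}
There are few atypical vertices, and $\nu(Z)=o(1)$.
\end{claim}
\begin{subproof}
Take $n\le\alpha W/2$ atypical vertices, and choose $v$ uniformly among them. An arc that is wrong for $\{v\}$ forms with $v$ an induced directed path on three vertices, with $v$ at one end. Fixing the middle vertex and applying~\eqref{eq:joined}, we see that the expected $\mu\times\mu$-measure of these arcs is $O(\eps+N/n)$. Thus $\sigma\alpha^6=O(\eps+N/n)$, which gives $n=\Ot(N)$. As this is much less than $\alpha W/2$, the first statement follows. In particular, the atypical vertices have $\nu$-measure $o(1)$.

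Write $\Delta=(a,b,c)$. The event $\nu(b)<\alpha\mu(b)$ has probability at most $\alpha$. The neighbours $b$ of a null vertex that satisfy $\nu(b)\ge\alpha\mu(b)$ have $\mu$-measure at most $8\beta/\alpha$. So $a$ is null with probability at most $\alpha+8\beta/\alpha^7=9\alpha$.
\end{subproof}

Let $\Gamma$ be the graph on $Y\setminus Z$ in which two vertices are adjacent if the vertices separating them have $\nu$-measure at most $\sigma$. Write $A^{[r]}$ for the set of vertices at distance at most $r$ from $A$ in $\Gamma$.

\begin{claim}\label{cl:conn}
If $S$ is connected in $\Gamma$ and $|S|\le m$, then its partition satisfies~\eqref{eq:dich}, and so $\nu(V^0(S))<0.34$. Moreover, every ball of radius at most $m/200$ in $\Gamma$ has $\nu$-measure at most $0.9$.
\end{claim}
\begin{subproof}
Fix a spanning tree of $\Gamma[S]$. A vertex of $V^0(S)$ either belongs to $V^0(\{v\})$ for some $v\in S$, or separates the ends of an edge of the tree. So $\Delta$ has an arc that is wrong for $S$ with probability at most $m\sigma+3m\sigma=\beta$, and Claim~\ref{cl:dich} applies. We exclude its first outcome by induction on $|S|$. For a single vertex it is excluded by the definition of $Z$. Otherwise, removing a leaf of the tree shows that $\nu(V^0(S))\le0.34+0.34+\sigma<1-8\beta$.

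Suppose that a ball of radius at most $m/200$ has measure more than $0.9$. Take $100$ independent samples from $\nu$ conditioned on it. They lie in a connected set of at most $m$ vertices, so their common in-neighbours and common out-neighbours have total measure more than $0.66$. By Proposition~\ref{prop:half}, the vertices $b$ with $\max(\nu(N^-(b)),\nu(N^+(b)))\ge0.85$ have measure at most $0.6$. Any other vertex is a common in-neighbour or a common out-neighbour of the samples with probability at most $2(0.85/0.9)^{100}<0.01$. This is a contradiction.
\end{subproof}

We next find two sets of constant measure that are far apart in $\Gamma$. Start with $P_0=\emptyset$, and maintain $\nu(P_0^{[g]})\le1.01\,\nu(P_0)$. While $\nu(P_0)<0.04$, the bound on the support of $\nu$ gives a vertex $u\notin Z\cup P_0^{[g]}$ with $\nu(u)\ge\exp(-O(\lambda^2))$. Put $A_j=\{u\}^{[jg]}\setminus P_0^{[g]}$. Some $j=O(\lambda^2)$ satisfies $\nu(A_{j+1})\le1.01\,\nu(A_j)$. Add this $A_j$ to $P_0$, which preserves the invariant. Each added set has measure at most $0.9$ by Claim~\ref{cl:conn}. So at the end $0.04\le\nu(P_0)\le0.94$, and $Q_0=Y\setminus(Z\cup P_0^{[g]})$ has measure at least $0.04$.

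Let $J_-$ be the set of $v\in Y\setminus Z$ with $\nu(N^-(v))\le10\beta$, and define $J_+$ in the same way with $N^+(v)$. If $S$ is a path in $\Gamma$ of length at most $g$ starting in $J_-$, then~\eqref{eq:dich} gives $\nu(V^+(S))\ge1-28\beta$. Hence $J_-^{[g]}$ is disjoint from $J_+$, and has measure at most $56\beta$ by Proposition~\ref{prop:half}. The symmetric statement holds for $J_+$. It follows that
\[
P_1=(P_0\setminus J_+^{[g]})\cup J_-\qquad\text{and}\qquad Q_1=(Q_0\setminus J_-^{[g]})\cup J_+
\]
are at distance more than $g$, and both have measure at least $0.03$.

Two disjoint subsets of $Y\setminus Z$ with no edge of $\Gamma$ between them are joined, as the weight function $\nu/\sigma$ shows. Consider the layers at distance exactly $j$ from $P_1$, for the $g/2$ odd values $j<g$. By Lemma~\ref{lem:merge}(iii), their values of $\tau$ sum to at most $2t$. So one of them, say $B$, has $\tau(B)\le\beta^3t$. Let $P$ consist of the vertices closer to $P_1$ than this layer, and let $Q=Y\setminus(P\cup B\cup Z)$. Then $P_1\subseteq P$ and $Q_1\subseteq Q$, and (a), (b) and (d) follow.

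For (c), let $v\in P\cup B$. Then $v\notin J_+$, so $\nu(N^+(v))>10\beta$. Each null in-neighbour of $v$ is non-adjacent to a subset of $N^+(v)$ of measure at least $2\beta$. For $n\le\alpha^7W/2$ such in-neighbours, \eqref{eq:joined} gives $\beta=O(\eps+N/n)$. So there are few of them, and Claim~\ref{cl:Z} accounts for the rest of $Z$. The argument for $Q\cup B$ is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orient}}

\paragraph{The orientation.}
We build an ordered tree of subsets of $Y$, with root $Y$. If a node $X$ carries a cyclic measure, Lemma~\ref{lem:split} gives $\nu_X$ and $(P_X,Q_X,B_X,Z_X)$. We then \emph{split} $X$ into the children
\[
X\cap P_X,\quad X\cap Z_X,\quad X\cap B_X,\quad X\cap Q_X,
\]
in this order. The third child is declared a leaf, and the other three are treated recursively. The children are proper subsets, so the process ends.

A split node $X$ is \emph{active} for $v$ if $v\in X\setminus Z_X$. By (a), (b) and Lemma~\ref{lem:merge}(iii), passing to the first or last child decreases $\tau$ by at least $\beta t/2$. So each vertex has at most $2/\beta+1$ active nodes.

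For each split node $X$, put the following edges of $G[X]$ into $E_0$:
\begin{itemize}
\item the arcs from $Z_X$ to $P_X\cup B_X$ and from $Q_X\cup B_X$ to $Z_X$, each assigned to its end outside $Z_X$;
\item the edges $vb$ with $v\notin Z_X$ and $b\in B_X$, each assigned to $v$ (to either end if both are in $B_X$).
\end{itemize}
By (b), (c) and~\eqref{eq:tau}, each active node contributes to a vertex a set with $\tau\le2\beta^3t$. Thus $E_0$ is $\beta$-thin.

To obtain $H$, keep the orientation of the remaining edges inside leaves, and orient every other remaining edge from the earlier leaf to the later one. An arc of $D$ is reversed only if it goes from $X\cap Q_X$ to $X\cap P_X$ for some $X$. We write $u\Ra v$ for the arcs of $H$.

\paragraph{Property (i).}
The set $N_H^+(v)$ is covered by $N^+(v)$ and the $\Ot(1)$ sets $X\cap Q_X$ with $v\in X\cap P_X$. The symmetric statement holds for $N_H^-(v)$, and $N^-(v)$ is joined to $N^+(v)$. So, by symmetry, it suffices to show that $N_H^-(v)$ is joined to $X\cap Q_X$ whenever $v\in X\cap P_X$.

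Let $a\Ra v$. If $a\in X$, then $a\in P_X$. Otherwise there is an ancestor $X'$ of $X$ such that $a$ and $X$ lie in different children of $X'$. There are three cases.

\smallskip
\noindent{\bf Case 1:} $a\in P_{X'}$ and $X\subseteq Q_{X'}$. There are $\Ot(1)$ such nodes $X'$, and each $P_{X'}$ is joined to $X$.

\smallskip
\noindent{\bf Case 2:} $a\in P_{X'}$ and $X\subseteq Z_{X'}$. By (c), $a$ has few in-neighbours in $X$, so $\nu_X(N^-(a))\le\beta$.

\smallskip
\noindent{\bf Case 3:} $a\in Z_{X'}$ and $X\subseteq Q_{X'}$. By (c), each vertex of $X$ has few out-neighbours in $Z_{X'}$. By averaging, few vertices $a\in Z_{X'}$ have $\nu_X(N^-(a))>\beta$. Again there are $\Ot(1)$ such nodes $X'$.

\smallskip
By (d), all but few of the vertices $a$ in Cases 2 and 3 lie in $P_X\cup Z_X$. They all dominate $v$ in $D$, so by (c) few of them lie in $Z_X$. Since $P_X$ is joined to $Q_X$, this proves (i).

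\paragraph{Property (ii).}
By (i), \eqref{eq:joined} and the thinness of $E_0$, we have the following.
\begin{itemize}
\item[$(*)$] For every vertex $z$, independent samples from $\alpha$-large measures on $N_H^-(z)$ and $N_H^+(z)$ are non-adjacent in $H$ with probability at most $\Ot(1/\Lambda)+2\beta/\alpha\le\alpha^2$.
\end{itemize}

\begin{lemma}\label{lem:share}
Let $\alpha\le\gamma\le1$, and let $\pi$ be a $\gamma$-large measure on $N_H^-(z)$. For each $c$ in its support, let $\rho_c$ be a $\gamma$-large measure on $N_H^+(z)\cap N_H^-(c)$. Choose $c,c'$ independently from $\pi$, and then $a$ from $\rho_c$. Then $\Pr(a\Ra c')\ge\gamma/20$.
\end{lemma}
\begin{proof}
Otherwise $(*)$ gives $\Pr(c'\Ra a)\ge1-\gamma/10$. Take $r=\lceil4/\gamma\rceil$ independent samples $c_1,\dots,c_r$ from $\pi$, and put $X_i=N_H^-(c_i)\cap\bigcap_{j\ne i}N_H^+(c_j)$. The expectation of $\rho_{c_i}(X_i)$ is at least $1/2$. So, for some outcome, $\sum_i\tau(X_i)\ge r\gamma t/2\ge2t$. The sets $X_i$ are disjoint, and by (i) each is joined to the union of the others. Lemma~\ref{lem:merge}(iii) now gives $\tau(Y)>t$, a contradiction.
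\end{proof}

Consider witnesses $x_v$ as in (ii). Only the vertices with $\|x_v\|>\eta t$ matter, and for these $\mu_v=x_v/\|x_v\|$ is $\eta$-large. Call an arc $vw$ of $H$ \emph{flipping} if $\mu_v(N_H^+(w))\ge\eta/2$. If an arc $vw$ described in (ii) is not flipping, then $w$ is non-adjacent in $H$ to a set of $\mu_v$-measure at least $\eta/2$. By $(*)$, for each $v$ these vertices $w$ form a set with $\tau<\eta^2t$.

A flipping arc $vw$ is \emph{shared} if there is an $\eta^2$-large measure $\pi$ on $N_H^-(w)$ such that $\Pr(w\Ra a\Ra b)\ge\eta^5$, for independent samples $a$ from $\mu_v$ and $b$ from $\pi$. We show that the unshared flipping arcs, and also the shared arcs, form $\eta^2$-thin sets. This will prove (ii).

Fix $w$, and suppose that the tails of the unshared flipping arcs into $w$ carry an $\eta^2$-large measure $\pi$. Apply Lemma~\ref{lem:share} with $z=w$ and $\gamma=\eta^3$, letting $\rho_c$ be $\mu_c$ conditioned on $N_H^+(w)$. For some $c$ in the support of $\pi$, the probability in the definition of a shared arc $cw$ is at least $(\eta/2)(\eta^3/20)\ge\eta^5$. This is a contradiction.

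Now fix $v$, and suppose that the heads of the shared arcs out of $v$ carry an $\eta^2$-large measure $\theta$. Let $\pi_w$ be a measure showing that $vw$ is shared. Call $w$ \emph{good for $a$} if $w\Ra a$ and $\pi_w(N_H^+(a))\ge\eta^6$. For $a$ from $\mu_v$ and $w$ from $\theta$, this has probability at least $\eta^5-\eta^6\ge2\eta^6$. Hence, for a set of vertices $a$ of $\mu_v$-measure at least $\eta^6$, the vertices good for $a$ have $\theta$-measure at least $\eta^6$.

For each such $a$, apply Lemma~\ref{lem:share} with $z=a$ and $\gamma=\eta^8$, using $\theta$ conditioned on the good vertices and each $\pi_w$ conditioned on $N_H^+(a)$. If $a$ is chosen from $\mu_v$, and $w,w'$ from $\theta$, independently, and then $b$ from $\pi_w$, we obtain
\[
\Pr(w'\Ra a\Ra b\Ra w')\ge\eta^6\cdot\eta^{12}\cdot\eta^6\cdot\eta^8/20\ge\eta^{33}.
\]
Fix $w$ for which this bound holds. The measure $\mu=(\mu_v+\theta+\pi_w)/3$ is $\eta^2$-large, and three independent samples from it form, in order, a directed triangle of $H$ with probability at least $\eta^{34}$.

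Every directed triangle of $H$ lies in a leaf, and is a directed triangle of $D$. So some leaf $X$ with $\mu(X)>0$ contributes at least $\eta^{34}\mu(X)$ to this probability. Its contribution is at most $\mu(X)^3$, so $\mu(X)\ge\eta^{17}$, and $\mu$ conditioned on $X$ is cyclic. But $X$ contains an edge of $H$, so it is not a third child, and it should have been split. This contradiction proves (ii). The same argument applies to the reverse of $H$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A height function}

Given a valid setting, take $E_0$ and $H$ from Theorem~\ref{thm:orient}, and put
\[
\varphi(v)=\tau(N_H^-(v))\in[0,t],\qquad I(v,w)=N_H^+(v)\cap N_H^-(w).
\]

\begin{lemma}\label{lem:height}
There are an $\eta$-thin set $R$ of arcs of $H$ and blacklists $F'(v)\supseteq F(v)$ of size at most $d'=2\omega^{3s}d$ with the following property. If $vw$ is an arc of $H-R$, and $\cS$ is a cluster in $I(v,w)$ with no heavy vertex in $F'(v)\cup F'(w)$, then
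\[
\varphi(w)\ge\varphi(v)+\val(\cS)-2\eta t.
\]
Here values are computed in the given setting.
\end{lemma}
\begin{proof}
Let $\cA_v$ and $x_v$ be the random cluster and the witness that Lemma~\ref{lem:witness} gives for $N_H^-(v)$. Let $R$ be the corresponding set of arcs in Theorem~\ref{thm:orient}(ii).

Call $b\in N_H^+(v)$ \emph{expensive for $v$} if, with $b$ regarded as heavy, the expected cost of the objections between $b$ and $\cA_v$, in both directions, exceeds $\eta W/4$. Fewer than $\lfloor Mt/W\rfloor$ vertices are expensive for $v$. Otherwise, giving weight $1/M$ to that many of them yields a total weighted cost of at least $\eta t/8$, contrary to Lemma~\ref{lem:merge}(ii).

Fix $w$. A \emph{violation} is a pair $(v,\cS)$ such that $vw$ is an arc of $H-R$, the cluster $\cS$ is reduced and lies in $I(v,w)$, none of its heavy vertices is expensive for $v$, and $\varphi(v)+\val(\cS)>\varphi(w)+2\eta t$.

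Given a violation, merge $\cS$ with the restriction of $\cA_v$ to $N_H^-(w)$. The restriction has expected value at least $\varphi(v)-\eta t$, since $vw\notin R$. The objections between the two clusters that involve one of the at most $t/W$ heavy vertices of $\cS$ have expected cost at most $\eta t/4$. The others have expected cost $\Ot(t/\Lambda)$, by Lemma~\ref{lem:merge}(ii). We obtain a random cluster in $N_H^-(w)$ with expected value at least $\varphi(w)+\eta t/2$.

Suppose there is a sequence of $\Lambda M$ violations, not necessarily distinct, whose sets of heavy vertices are pairwise disjoint. Choose one uniformly and form the random cluster above. Each vertex is heavy with probability at most $(1+1/\Lambda)/M$. Replacing the cluster by the empty one with probability $1/\Lambda$ brings this below $1/M$, and loses at most $t/\Lambda$ in expected value. This contradicts the definition of $\varphi(w)$.

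So a maximal such sequence has at most $\omega\Lambda M$ heavy vertices in total, and every violation has a heavy vertex among them. Let $F'(w)$ consist of these vertices, the vertices expensive for $w$, and $F(w)$. Then $|F'(w)|\le\omega\Lambda M+\omega^sM+d\le d'$. A counterexample to the lemma would, once reduced, be a violation with no heavy vertex in $F'(w)$, which is impossible.
\end{proof}

\subsection{Halving}

\begin{lemma}\label{lem:halve}
Let $(Y,F,d,t)$ be valid, with $t\ge2\lambda^6W$, and put $t'=(1+1/\lambda)t/2$. There are a partition $(Y_1,Y_2)$ of $Y$ and blacklists $F''$ such that both settings $(Y_i,F'',\omega^{4s}d,t')$ are valid.
\end{lemma}
\begin{proof}
Let $Y_1=\{v\in Y:\varphi(v)\le t/2\}$ and $Y_2=Y\setminus Y_1$. Let $X_v$ be the set of other ends of the edges of $E_0\cup R$ assigned to $v$, so that $\tau(X_v)\le2\eta t$. Take a maximal family of disjoint subsets of $X_v$, each of size $\lfloor2\eta t/W\rfloor+1$ and containing no objection. It has fewer than $M$ members, since otherwise a random member, made heavy, would show that $\tau(X_v)>2\eta t$. Add their union, of size at most $\omega M$, to $F'(v)$ to obtain $F''(v)$.

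Suppose that, in the new setting, some reduced cluster $\cA$ in $Y_i$ has vertex values $y$ with $\|y\|>t'$. In the old setting the values are at least as large, so $\|y\|\le t$. Let $J$ be obtained from the restriction of $H-R$ to $\cA$ by deleting every edge $ab$, in either direction, for which $b$ is heavy and $b\in F''(a)$. We bound the total weight $\sum y(a)y(b)$ of the ordered pairs that are equal or non-adjacent in $J$.
\begin{itemize}
\item Pairs of light vertices that are equal or non-adjacent in $G$ contribute at most $(t^2+t)/\Lambda+2Wt$. To see this, apply~\eqref{eq:quasi} to a random set containing each light vertex $a$ independently with probability $y(a)$.
\item Pairs $(b,b)$ with $b$ heavy contribute at most $Wt$.
\item Since $\cA$ is reduced, the vertices objecting to a given heavy vertex are light and have total value less than $\eta t$. Such pairs contribute at most $2\eta t^2$.
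\item The remaining pairs are edges of $E_0\cup R$. The light vertices of $X_v$ have total value at most $\tau(X_v)\le2\eta t$. By the choice of $F''(v)$, the same bound holds for the heavy vertices of $X_v\setminus F''(v)$. So these pairs contribute at most $8\eta t^2$.
\end{itemize}
The total is $O(\lambda^{-6}t^2)$. Thus two independent samples from $\mu=y/\|y\|$ are equal or non-adjacent in $J$ with probability at most $\delta=\lambda^{-5}$.

Put $I_J(v,w)=N_J^+(v)\cap N_J^-(w)$. For each arc $vw$ of $J$, Lemma~\ref{lem:height}, applied to the restriction of $\cA$ to $I_J(v,w)$, gives
\begin{equation}\label{eq:inc}
\varphi(w)-\varphi(v)\ge\|y\|\,\mu(I_J(v,w))-2\eta t.
\end{equation}
For fixed $v$, let $S$ be the set of $w\in N_J^+(v)$ with $\varphi(w)\le\varphi(v)$. By~\eqref{eq:inc}, the in-neighbours in $S$ of any vertex of $S$ have measure at most $\delta$. Hence $\mu(S)^2\le3\delta$. It follows that the pairs $(v,w)$ with $\varphi(v)\le\varphi(w)$ that are not arcs of $J$ have measure at most $\delta+\sqrt{3\delta}\le2\lambda^{-5/2}$.

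Order the vertices of $\cA$ by $\varphi$, and put $p=1/(20\lambda)$. Each vertex has measure at most $\sqrt\delta<p$, so there are an initial segment and a final segment with measures between $p$ and $2p$. Choose $v$ in the first and $w$ in the second, independently and proportionally to $\mu$. The pair $vw$ fails to be an arc of $J$ with probability at most $2\lambda^{-5/2}/p^2=o(1)$. The vertices that lie between the segments but outside $I_J(v,w)$ have expected measure at most $4\lambda^{-5/2}/p=o(p)$. So some arc $vw$ of $J$ has $\mu(I_J(v,w))\ge1-5p$. By~\eqref{eq:inc},
\[
\varphi(w)-\varphi(v)\ge\Bigl(1-\frac1{4\lambda}\Bigr)\Bigl(1+\frac1\lambda\Bigr)\frac t2-2\eta t>\frac t2 .
\]
This is impossible, since $v$ and $w$ lie in the same set $Y_i$.
\end{proof}

\subsection{Colouring the parts}

\begin{lemma}\label{lem:base}
If $(Y,F,d,t)$ is valid and $t<2\lambda^6W$, then $\chi(G[Y])=O(\lambda^8W)$.
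\end{lemma}
\begin{proof}
Here $\eta t<W/100$, so by~\eqref{eq:tau} every $\eta$-thin set is $(W/100)$-sparse.

\begin{claim}\label{cl:exc}
Suppose that some vertices $v$ are given sets $A_v\subseteq N_H^-(v)$ with $W\le|A_v|\le10d'$. There is a $(W/20)$-sparse set of \emph{exceptional} arcs such that, for every other arc $vw$ of $H$ for which $A_v$ is defined, at least half of the vertices of $A_v$ dominate $w$ in $H-R$.
\end{claim}
\begin{subproof}
By~\eqref{eq:tau}, the function equal to $W/|A_v|$ on $A_v$ is a witness. Declare exceptional the arcs given by Theorem~\ref{thm:orient}(ii). Also declare $vw$ exceptional if, for at least a quarter of the vertices $a\in A_v$, the arc $aw$ belongs to $R$ and is assigned to $a$. This adds at most $4W/100$ arcs for each $v$. For any other arc $vw$, at least $0.99|A_v|$ arcs of $H$ go from $A_v$ to $w$, and at most $|A_v|/4+W/100$ of them belong to $R$.
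\end{subproof}

Partition $Y$ into $O(\lambda^6)$ classes on each of which $\varphi$ varies by at most $W/2$. It suffices to colour one class $Y'$ with $O(\lambda^2W)$ colours. Apply Lemma~\ref{lem:height} to $W$ light vertices with zero loads, and to a single heavy vertex. For every arc $aw$ of $H-R$ inside $Y'$, we obtain
\begin{equation}\label{eq:interval}
|I(a,w)|<W\qquad\text{and}\qquad I(a,w)\subseteq F'(a)\cup F'(w).
\end{equation}

\begin{claim}
The set $Y'$ can be partitioned into four sets, each inducing in $H$ a digraph with maximum in-degree or maximum out-degree less than $10d'$.
\end{claim}
\begin{subproof}
The set $E'$ of edges $ab$ with $b\in F'(a)$ is $d'$-sparse. Let $X_1$ be the set of vertices with fewer than $W$ in-neighbours in $(H-E')[Y']$. Then $G[X_1]$ is $2d'$-sparse. For each $v\in X_2=Y'\setminus X_1$, let $A_v$ consist of $W$ such in-neighbours, and apply Claim~\ref{cl:exc}. If $vw$ is a non-exceptional arc of $H[X_2]$, then some $a\in A_v$ dominates $w$ in $H-R$. Now $v\in I(a,w)\setminus F'(a)$, so~\eqref{eq:interval} gives $vw\in E'$. Thus $G[X_2]$ is also $2d'$-sparse.

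No vertex has both $10d'$ in-neighbours and $10d'$ out-neighbours in $H[X_i]$. Indeed, by Theorem~\ref{thm:orient}(i) and~\eqref{eq:joined}, these $20d'$ vertices would span at least $50d'^2$ edges of $G$, contrary to sparseness. So each $X_i$ splits into two sets as required.
\end{subproof}

By directional duality, consider a set $X\subseteq Y'$ such that $(H-R)[X]$ has maximum in-degree $n<10d'$. If $n<2W$, then $G[X]$ is $3W$-sparse. Otherwise let $A_v$ be the in-neighbourhood of $v$ in $(H-R)[X]$, and let $X'=\{v\in X:|A_v|\ge n/2\}$. Apply Claim~\ref{cl:exc} to the sets $A_v$ with $v\in X'$.

Fix $w\in X'$. For each non-exceptional arc $vw$ of $H[X']$, there are at least $n/4$ vertices $a\in A_w$ with $v\in I(a,w)$. Since $|A_w|\le n$, \eqref{eq:interval} shows that there are at most $4W$ such arcs. Hence $G[X']$ is $5W$-sparse.

So we can colour $X'$ with $O(W)$ colours, and deleting it halves the maximum in-degree. After $O(\log d')=O(\lambda^2)$ repetitions, all of $X$ is coloured.
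\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t_0$ be $\omega W$ plus the maximum size of a quasi-clique. By Lemma~\ref{lem:size}, $t_0=O(\lambda\omega^{s-1})$ if $\ell\ge2$, and $t_0=O(\Lambda^3\omega^{s-1})$ if $\ell=1$. The setting with $Y=V(D)$, empty blacklists, $d=N^*$ and $t=t_0$ is valid.

Apply Lemma~\ref{lem:halve} to all parts repeatedly, until $\lambda^6W\le t<2\lambda^6W$. This takes $j=O(\lambda)$ rounds, so $d\le\omega^{4sj}N^*=\exp(O(\lambda^2))$ throughout. Each round starts again from the orientation $D$, so the exponents hidden in $\Ot(\cdot)$ do not depend on the round. The number of final parts is
\[
2^j\le\frac{(1+1/\lambda)^j\,t_0}{\lambda^6W}=O\Bigl(\frac{t_0}{\lambda^6W}\Bigr).
\]
By Lemma~\ref{lem:base}, $\chi(D)=O(\lambda^2t_0)$. This is $O(\omega^{s-1}\log^3\omega)$ if $\ell\ge2$, and $O(\omega^{s-1}\log^{3C+2}\omega)$ if $\ell=1$.
\end{proof}

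\section{Concluding remarks}

The power of the logarithm in $f_{k,\ell}$ remains undetermined, and we have not tried to make $c$ small. The proof of Proposition~\ref{prop:lower} gives $f_{k,\ell}(\omega)\ge(\mathbf r(s,\omega+1)-1)/(s-1)$. It is natural to ask whether this is tight up to a constant factor. That would be a Ramsey-type bound in the sense of Nguyen and Oum~\cite{NgOu}.

\begin{problem}
Is $f_{k,\ell}(\omega)=O(\mathbf r(k+\ell,\omega+1))$ for all fixed $k,\ell\ge1$?
\end{problem}

Our estimates concern a fixed star and a growing clique number. They do not give the correct dependence on $k$ and $\ell$ when the clique number is fixed, even for oriented graphs with no transitive triangle.

\end{document}
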